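\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Normal holonomy in Hilbert space]
{Normal holonomy of complex submanifolds of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex submanifolds of a Hilbert space, of arbitrary dimension and codimension and not assumed complete. If such a submanifold is full and irreducible, and its normal holonomy group is not strongly dense in the unitary group, then it is open in the cone over the Cayley plane or in a stratum of constant rank among the Hilbert--Schmidt perturbations of a closed operator. In finite dimension this is a theorem of Di Scala and Vittone, and the strata are cones over Mok's characteristic varieties. In infinite dimension there are also continuous families of examples which are not cones.

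We treat projective submanifolds and reducible normal holonomy as well. Finally, we show that in $\C^n$ the hypothesis on the holonomy can be replaced by a pointwise condition on the second fundamental form.
\end{abstract}

\maketitle

\section{Introduction}

Parallel transport in the normal bundle $\nu M$ of a submanifold, along null-homotopic loops at a point $p$, defines the \textsl{restricted normal holonomy group} $Hol^*_p(M,\nabla^\perp)$. Olmos \cite{Ol} showed that in a real space form this group acts, off its fixed set, as the isotropy representation of a symmetric space. For complex submanifolds that space is Hermitian \cite{AD}.

Console, Di Scala and Olmos \cite{CDO} proved a Berger type theorem for complete complex submanifolds of $\C^n$ and $\C\mathbb P^n$. Di Scala and Vittone \cite{DV} removed the completeness. By their theorem, a full and irreducible complex submanifold of $\C^n$ with non transitive normal holonomy is open in a cone over one of Mok's characteristic varieties. Such a cone consists of the vectors of rank at most $j$ in a simple positive Hermitian Jordan triple system of rank at least $j+2$. More recently, Casta\~neda-Montoya and Olmos \cite{CO} proved transitivity for full complex submanifolds of $\C H^n$ without relative nullity.

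These results are finite dimensional, and their proofs rest on holonomy tubes through principal orbits of a compact group. However, K\"ahler submanifolds of $\ell^2$ and $\C\mathbb P^\infty$ have been studied since Calabi \cite{Ca}, and submanifolds of finite codimension in Hilbert space are the setting of \cite{Te}. We solve the classification problem with no assumption on the dimension or the codimension, and no compactness assumption on the shape operators. Throughout,
$$\Phi=\text{the closure of }Hol^*_p(M,\nabla^\perp)\text{ in }U(\nu_pM)$$
for the strong operator topology.

\medskip

We first describe the examples. Let $\cV$ be the space of all Hilbert--Schmidt operators between two Hilbert spaces (type I), or of the skew-symmetric (type II) or symmetric (type III) ones on a Hilbert space with a conjugation. Let $Z$ be a closed densely defined operator between the same spaces, with the same symmetry and with closed range. We call $Z$ \textsl{admissible} if $Z\neq0$ and its kernel and cokernel have dimension at least $2$, or at least $4$ in type II. In Section \ref{varieties} we define the submanifold $\cS(Z)\subset\cV$ of those $x$ for which $Z+x$ has ``the same rank'' as $Z$. If $Z$ has finite rank this can be taken literally. If $Z$ is Fredholm the condition is $\dim\ker(Z+x)=\dim\ker Z$.

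By a \textsl{characteristic variety} we mean either $\cS(Z)$ with $Z$ admissible, or the cone $\cE\subset\C^{27}$ of elements of rank one in the exceptional Jordan triple system. In finite dimension these are, up to translation, the smooth parts of the cones in \cite{DV}.

\begin{thm}\label{A}
Let $M$ be a full and irreducible complex submanifold, of positive codimension, of a complex Hilbert space. If $\Phi\neq U(\nu_pM)$, and in particular if $\Phi$ is not transitive on the unit sphere, then $M$ is congruent to an open subset of a characteristic variety.

Conversely, every connected open subset of a characteristic variety is full and irreducible, and its group $\Phi$ is irreducible and non transitive.
\end{thm}

\begin{thm}\label{B}
Let $V$ be a complex Hilbert space and $M\subset\mathbb P(V)$ a full complex submanifold of positive codimension. Then $\Phi$ is irreducible and non transitive if and only if, for an orthogonal splitting $V=V_0\oplus V_1$, the cone over $M$ is open in $V_0\times\mathcal R$. Here $\mathcal R\subset V_1$ is either $\cE\subset\C^{27}$, or the set of elements of $\cV$ having the same rank as a given admissible operator of finite rank.
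\end{thm}

The vertex $V_0$ is not mentioned in \cite[Theorem 2]{DV}, but it has to be allowed in finite dimension too.

\begin{cor}\label{table}
The irreducible groups $\Phi$ of full complex submanifolds of Hilbert space which are not the whole unitary group are exactly the following. Here $P$ and $Q$ are Hilbert spaces of finite or infinite dimension.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Group & Normal space & Condition\\ \hline
$U(P)\cdot U(Q)$ & $P\otimes \bar Q$ & $\dim P,\ \dim Q\geq2$\\ \hline
$U(P)$ & $\Lambda^2P$ & $\dim P\geq4$\\ \hline
$U(P)$ & $S^2P$ & $\dim P\geq2$\\ \hline
$U(1)\cdot SO(10)$ & $\C^{10}$ & \\ \hline
\end{tabular}
\end{center}
\end{cor}

\begin{cor}\label{dense}
Let $M$ be as in the first sentence of Theorem \ref{A}. If $M$ is complete, or if it has finite dimension and infinite codimension, then $\Phi=U(\nu_pM)$.
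\end{cor}

\begin{rem}\rm
The variety $\cS(Z)$ is a cone only if $Z$ has finite rank, and the other examples have moduli. For instance, take type III and $Z$ real diagonal, with the eigenvalue $0$ twice and the eigenvalues $1$ and $\lambda\geq1$ infinitely often. Then $\cS(Z)$ has codimension $3$. Let $A_1,A_2,A_3$ be the shape operators of a unitary normal frame. By \eqref{F} below, the nonzero essential spectrum of $\sum A_i^2$ is a fixed multiple of $\{1,\lambda^{-2}\}$ at every point. So different values of $\lambda$ give submanifolds which are not even locally homothetic.
\end{rem}

A unitary representation need not have any irreducible subrepresentation. The next result shows that normal holonomy groups always split discretely, so that Theorem \ref{A} describes all of them.

\begin{thm}\label{C}
Let $M$ be a full complex submanifold of a Hilbert space. Every point has a neighbourhood which is open in a product
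$$V_0\times\prod_{i\in I}M_i\subset V_0\oplus\bigoplus_{i\in I}V_i,$$
where each $M_i\subset V_i$ is full, irreducible and of positive codimension. The group $\Phi$ of this neighbourhood is the product of those of the $M_i$. If $M$ is a cone then so are the $M_i$, and its projectivization is locally a join.
\end{thm}

Our last theorem strengthens that of \cite{DV} within $\C^n$. Its hypothesis involves no parallel transport.

\begin{thm}\label{D}
Let $M\subset\C^n$ be an irreducible complex submanifold. Assume that at each point $x$ the values of the second fundamental form span $\nu_xM$, and the operators $R^\perp_x(u,v)$ generate a proper Lie subalgebra of $\mathfrak u(\nu_xM)$. Then $M$ is congruent to an open subset of a characteristic variety.
\end{thm}

The spanning condition is needed, as full curves in $\C^3$ show. We do not prove an infinite dimensional version of Theorem \ref{D}.

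\medskip

The proofs begin with an almost maximal direction of the second fundamental form. The second variation there gives an operator in the holonomy algebra with a spectral gap, and in the limit a Peirce operator. This is an extrinsic form of Berger's inequality for holomorphic sectional curvature, in the spirit of Mok and Zhong \cite{MZ}. It leads to a Jordan triple product on the normal space, to which Kaup's classification \cite{Ka} applies. The submanifold is then recovered from the Taylor series of a kernel of the kind used in \cite{Ca,CDo}. We do not use the classification in \cite{CDO,DV}, so we obtain a new proof of it. From those papers we need only the normal holonomy of $\cE$, first computed in \cite{CD}.

\section{Preliminaries}

\subsection{Complex submanifolds and normal holonomy}\label{graphs}

Inner products are linear in the first variable, $v\otimes\bar w$ is the operator $\la\cdot,w\ra v$, and $B(N)$ is the algebra of bounded operators on $N$. For operators, ``weakly'' refers to the weak operator topology. Irreducibility refers to closed complex subspaces.

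Submanifolds are connected, and are locally graphs of holomorphic maps between complementary closed subspaces. We call $M\subset V$ \textsl{full} if it lies in no proper closed affine subspace. We call it \textsl{irreducible} if no open subset is an orthogonal product of submanifolds of positive dimension.

Fix $p\in M$, move it to the origin, and put $T=T_pM$, $N=\nu_pM$. Near $p$, $M$ is the graph of a holomorphic map $f=f_2+f_3+\cdots$ from a ball of $T$ to $N$, with $f_j$ homogeneous of degree $j$. Set
$$a(x)=df_x,\qquad K(x,y)=I+a(x)a(y)^*\in B(N).$$
Let $\h$ be the set of bounded skew-adjoint $X$ with $\exp(\R X)\subset\Phi$, and let $\g=\h+i\h$. If $\g=B(N)$ then $\Phi=U(N)$.

\begin{lemma}\label{logK}
$\g$ is a weakly closed self-adjoint Lie algebra, and $\log K(x,y)\in\g$ for small $x,y$.
\end{lemma}

\begin{proof}
By the Trotter formulas $\h$ is a Lie algebra. It is strongly closed, because $\exp$ is strongly continuous on skew-adjoint operators \cite[2.3.2]{Pe}. Being convex it is weakly closed, and then so is $\g$.

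The algebras defined in this way at the various points form a parallel family. They contain the curvature operators, which are norm derivatives of transports around small parallelograms. Hence $\g$ contains the values at $p$ of all iterated covariant derivatives of curvature operators.

Trivialize $\nu M$ by $(t,n)\mapsto n-a(x)t$. The normal vector $(-a(x)^*m,m)$ goes to $K(x,x)m$, and differentiating gives
$$\nabla^\perp=d-\theta(x,x),\qquad \theta(x,y)=(\partial_xK)K^{-1}.$$
The curvature is $-\bar\partial\theta$, and $\theta(x,0)=0$. Differentiate the curvature covariantly, first in antiholomorphic and then in holomorphic directions. At the origin the result is the ordinary derivative. So all Taylor coefficients of $\theta$ lie in $\g$, and $\theta$ is $\g$-valued. Finally, $\Omega(t)=\log K(tx,y)$ solves
$$\Omega'=\frac{\ad\Omega}{e^{\ad\Omega}-1}\,\theta(tx,y)(x),\qquad\Omega(0)=0,$$
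which is a differential equation in $\g$.
\end{proof}

The next lemma is the analogue of the reducibility theorem of \cite{D}.

\begin{lemma}\label{split}
Suppose that $N=\bigoplus N_i$ orthogonally, with each $N_i$ invariant under all $K(x,y)$. Let $T_i$ be the closed span of the spaces $a(y)^*N_i$. Then the $T_i$ are mutually orthogonal, and the $N_i$-component of $f(x)$ depends only on the $T_i$-component of $x$. The spaces $\nu_xM\cap(T_i\oplus N_i)$ form parallel subbundles over all of $M$.

In particular, $\g$ is irreducible if $M$ is full and irreducible, and also if $\Phi$ is irreducible.
\end{lemma}

\begin{proof}
For $i\neq j$ we have $\la a(y)^*N_i,a(x)^*N_j\ra=0$. The differential of the $N_i$-component of $f$ vanishes on $T_i^\perp$. So $M$ is a product near $p$, and there the projection onto $T_xM$ commutes with the projection onto $T_i\oplus N_i$. By real analyticity they commute everywhere. The last sentence follows from Lemma \ref{logK}.
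\end{proof}

\subsection{Hilbert triple systems}\label{triples}

A \textsl{Hilbert triple} is a complex Hilbert space with a bounded Hermitian Jordan triple product $\{\xi\,\zeta\,\eta\}=D(\xi,\zeta)\eta$ such that $D(\xi,\zeta)^*=D(\zeta,\xi)$. It is \textsl{simple} if the product is nonzero and there is no proper nonzero closed ideal. As in \cite{DV}, a tripotent satisfies $\{e\,e\,e\}=2e$.

\begin{theorem}[\cite{Ka}; see also {\cite[Ch.~IV]{Ne}}]\label{kaup}
Up to a unitary map and a real factor in the product, a simple Hilbert triple is one of the following:
\begin{enumerate}
\item a space $\cV$ of type I, II or III, with $\{x\,y\,z\}=xy^*z+zy^*x$;
\item a spin factor: a Hilbert space of dimension at least $3$ with a conjugation, and $\{x\,y\,z\}=\la x,y\ra z+\la z,y\ra x-\la x,\bar z\ra\bar y$;
\item one of the exceptional triples of dimensions $16$ and $27$.
\end{enumerate}
\end{theorem}

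The exceptional triples have no faithful representation by operators \cite{LM}. The spin factors of dimensions $3$, $4$ and $6$ are $S^2\C^2$, $\C^2\otimes\C^2$ and $\Lambda^2\C^4$.

In cases (1) and (2), let $\dd$ be the span of the operators $D(e,e)$, with $e$ a minimal tripotent. In type I it consists of the maps $n\mapsto Xn+nY$, with $X,Y$ of finite rank and equal traces. In types II and III it consists of the maps $n\mapsto Xn+nX^t$, with $X$ of finite rank. For a spin factor it consists of the scalars plus the skew-symmetric operators of finite rank. Thus $\dd$ is an irreducible self-adjoint Lie algebra, and the unitary group that it generates is transitive on minimal tripotents.

We say that a vector has finite rank if it is a linear combination of minimal tripotents. Finitely many such vectors lie in a finite dimensional simple subtriple, and $D(\xi,\zeta)\in\dd$ when $\xi,\zeta$ have finite rank.

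\subsection{Characteristic varieties}\label{varieties}

Let $Z$ be admissible. Put $Q=\ker Z$ and $P=(\im Z)^\perp$. The restriction $Z_1:Q^\perp\to P^\perp$ has a bounded inverse $L$. Every bounded injective $L$ with dense range and the right symmetry arises in this way. The Moore--Penrose inverse $Z^\dagger$ is $L$ extended by zero.

On the set of $x\in\cV$ such that $Z+x$ has closed range, consider the distance $|x-y|+\|(Z+x)^\dagger-(Z+y)^\dagger\|$. We define $\cS(Z)$ as the connected component of $0$.

Write $x$ as a block operator $(x_{ij})$ from $Q^\perp\oplus Q$ to $P^\perp\oplus P$. For $\|x_{11}\|<\|L\|^{-1}$ put
$$L_x=(1+Lx_{11})^{-1}L=L(1+x_{11}L)^{-1},\qquad z_1=x_{21}L_x,\qquad z_2=L_xx_{12}.$$
Then
$$Z+x=\begin{pmatrix}1&0\\ z_1&1\end{pmatrix}
\begin{pmatrix}Z_1+x_{11}&0\\0&s\end{pmatrix}
\begin{pmatrix}1&z_2\\0&1\end{pmatrix},\qquad s=x_{22}-x_{21}L_xx_{12}.$$
If $x$ is small, $s\neq0$ and the range is closed, then $\|(Z+x)^\dagger\|\geq1/(2\|s\|)$. On the set $s=0$ the range is closed and $(Z+x)^\dagger$ is continuous. Hence near $0$ the space $\cS(Z)$ is the graph
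\begin{equation}\label{F}
x_{22}=F(x_{11},x_{12},x_{21})=x_{21}(1+Lx_{11})^{-1}Lx_{12}.
\end{equation}
The same holds at every other point, with $Z+x$ in place of $Z$.

Likewise, let $e$ be a minimal tripotent of $\C^{27}$. Near $\lambda e$ the cone $\cE$ is the graph of
\begin{equation}\label{FE}
F(te+v)=\frac{\{v\,e\,v\}}{2(\lambda+t)}.
\end{equation}
Here $v$ lies in the Peirce $1$-space, a half-spin module of $\mathfrak{so}(10)$, and the normal space is the spin factor $\C^{10}$. The normal holonomy group is $U(1)\cdot SO(10)$ \cite{CD,DV}.

\begin{prop}\label{model}
Write a characteristic variety, at any of its points, as the graph of $F=F_2+F_3+\cdots$. Then:
\begin{enumerate}
\item $\log K$ takes values in the weak closure of the algebra $\dd$ of the normal space;
\item $F$ is defined on the ball of radius $c/\|F_2\|$, for an absolute constant $c>0$;
\item for each $x$ there is $v$ with $dF_x=(dF_2)_v+(dF_3)_v$;
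\item the operators $dF_x$ have no common kernel.
\end{enumerate}
Every connected open subset is full and irreducible, and its group $\Phi$ is the corresponding one in Corollary \ref{table}.
\end{prop}

\begin{proof}
For $\cE$, (1)--(4) follow from \eqref{FE} and Lemma \ref{logK}. For $\cS(Z)$ we have
$$dF_x(\dot x)=\dot x_{21}z_2+z_1\dot x_{12}-z_1\dot x_{11}z_2 .$$
This gives (4), since the operators $x_{21}L$ and $Lx_{12}$ are dense in their Hilbert--Schmidt classes. It also gives (3): take $v$ with $v_{11}=0$ and with the same $z_1,z_2$ as $x$. The norms $\|F_2\|$ and $\|L\|$ are comparable, which gives (2). If $z_1',z_2'$ correspond to $y$, then
\begin{equation}\label{Kmodel}
K(x,y)\,n=(1+z_1{z_1'}^*)\,n\,(1+{z_2'}^*z_2),
\end{equation}
which gives (1).

The normal space at $x$ consists of the elements of $\cV$ which map $\ker(Z+x)$ to $\im(Z+x)^\perp$ and vanish on $\ker(Z+x)^\perp$. The normal connection is the tensor product connection. So the holonomy lies in the group of the maps $n\mapsto gnh$ with $g,h$ unitary, where $h=g^t$ in types II and III. This group is strongly closed in $U(N)$: weak limits of $g,h$ are contractions, and they are unitary if $n\mapsto gnh$ is. By \eqref{Kmodel}, the terms of bidegree $(1,1)$ of $\log K$ span a weakly dense subspace of its complexified Lie algebra. By Lemma \ref{logK} it equals $\Phi$. It is irreducible, and it is not transitive because it preserves singular values.

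As $\Phi$ is irreducible and $\dim N>1$, the submanifold is full. In a product decomposition one factor would have codimension zero, contrary to (4).
\end{proof}

\subsection{Peak vectors}

A \textsl{form of degree} $k\geq2$ is a bounded symmetric $k$-linear map $\phi:T^k\to N$. We write $\phi_u=\phi(u,\dots,u,\cdot)$ and $\|\phi\|=\sup_{|u|=1}|\phi_uu|$.

\begin{lemma}\label{berger}
Let $\|\phi\|=1$, and let $u_m$ be unit vectors such that $\xi_m=\phi_{u_m}u_m$ has $|\xi_m|\to1$. Then $\phi_{u_m}^*\xi_m=u_m+o(1)$ and
$$\phi_{u_m}\phi_{u_m}^*=\xi_m\otimes\bar\xi_m+R_m,\qquad 0\leq R_m\leq\tfrac1k+o(1),\qquad R_m\xi_m\to0 .$$
In particular, for large $m$ the top of the spectrum of $\phi_{u_m}\phi_{u_m}^*$ is a simple isolated eigenvalue, with a unit eigenvector $\xi_m+o(1)$.
\end{lemma}

\begin{proof}
Drop the index $m$, and let $v\perp u$ be a unit vector. The polynomial $\phi(u+tv,\dots,u+tv)=\xi+kt\,\phi_uv+O(t^2)$ has squared norm at most $(1+|t|^2)^k$. First choose the phase of $t$, and then average over the phase. This gives
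\begin{align*}
2k|t|\,|\la\phi_uv,\xi\ra|&\leq1-|\xi|^2+O(|t|^2),\\
k^2|t|^2|\phi_uv|^2&\leq1-|\xi|^2+k|t|^2+O(|t|^4),
\end{align*}
uniformly in $u,v$. Let $m\to\infty$ and then $t\to0$. For $\psi=\phi_u|_{u^\perp}$ we get $\psi^*\xi\to0$ and $\|\psi\|^2\leq1/k+o(1)$. Take $R_m=\psi\psi^*$.
\end{proof}

For the rest of Section 2, $\g\subset B(N)$ is any weakly closed, self-adjoint, irreducible Lie algebra. Let $\h$ be its skew-adjoint part, and $\Gamma$ the group generated by $\exp\h$ and the unit scalars.

A form $\phi$ is \textsl{adapted} if $\phi_u\phi_v^*\in\g$ for all $u,v$. A unit vector $e$ is a \textsl{peak vector} if, for some self-adjoint $h\in\g$, the top of the spectrum of $h$ is a simple isolated eigenvalue with eigenvector $e$. By Lemma \ref{berger}, a nonzero adapted form provides peak vectors.

Let $h\in\g$ be self-adjoint, $X\in\g$, and let $\chi(s)=\int\hat\chi(t)e^{its}dt$ be a real smooth function with compact support. Then
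$$X_\chi=\int\hat\chi(t)\,e^{ith}Xe^{-ith}\,dt\in\g .$$
This operator maps the spectral subspace of $h$ for a closed set $\Delta$ into that for $\Delta+\operatorname{supp}\chi$ \cite{Ar}. If $h\xi=\lambda\xi$, then
\begin{equation}\label{calc}
X_\chi\xi=\chi(h-\lambda)X\xi,\qquad X_\chi^*\xi=\chi(\lambda-h)X^*\xi .
\end{equation}

\begin{lemma}\label{peak}
Let $e$ be a peak vector.
\begin{enumerate}
\item $\exp(X)e\in\R_+\Gamma e$ for every $X\in\g$.
\item For $\zeta\neq0$, the vectors of $\Gamma e$ not orthogonal to $\zeta$ are dense in $\Gamma e$.
\item $e\in\overline{\Gamma e'}$ for every peak vector $e'$.
\item If $\phi$ is adapted, then $\|\phi\|=\sup\{|\la\phi_uu,e'\ra|:|u|=1,\ e'\in\Gamma e\}$.
\item If there is a nonzero adapted form of degree $k$, then there is a bounded symmetric bilinear map $\beta:N\times N\to N$ such that $\beta(\xi,\cdot)\in\g$ for all $\xi$, and $R=\beta(e,\cdot)$ is self-adjoint with
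$$Re=e,\qquad 0\leq R\leq 1/k\ \text{ on }e^\perp .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ define $e$, with eigenvalue $\lambda$, and let $\mathfrak p\subset\g$ be the stabilizer of $\C e$. Take $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on the nonzero spectrum of $\lambda-h$. By \eqref{calc}, $X_\chi$ and $(X-X_\chi)^*$ lie in $\mathfrak p$. So $\g=\mathfrak p+\mathfrak p^*=\h+\mathfrak p$.

The map $(Y,Y')\mapsto\log(e^Ye^{Y'})$ from $\h\times\mathfrak p$ to $\g$ therefore has surjective differential at $0$. By the surjective mapping theorem its image contains a neighbourhood of $0$. This proves (1) for small $X$. The same neighbourhood works for all vectors of $\Gamma e$, so (1) follows by iteration.

If (2) failed, then by (1) $\zeta$ would be orthogonal to $\exp(X)e'$ for some $e'\in\Gamma e$ and all small $X$. It would then be orthogonal to the $\g$-module generated by $e'$, which is dense.

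For (3) we may assume $\la e',e\ra\neq0$. Then $e^{t(h-\lambda)}e'\to\la e',e\ra e$ as $t\to\infty$, and we apply (1) to $e'$.

Now let $\phi$ be adapted with $\|\phi\|=1$. By (3) and Lemma \ref{berger} there are $g_m\in\Gamma$ with $g_m\xi_m\to e$. This gives (4). Put $b_m=(g_m\phi_{u_m})^*$ and
$$\beta_m(\xi,\zeta)=g_m\phi(u_m,\dots,u_m,b_m\xi,b_m\zeta).$$
These maps are uniformly bounded, and $\beta_m(\xi,\cdot)\in\g$ by polarization. Since $b_me=u_m+o(1)$, we have $\beta_m(e,\cdot)=g_m\phi_{u_m}\phi_{u_m}^*g_m^{-1}+o(1)$. By Lemma \ref{berger}, any pointwise weak cluster point of $(\beta_m)$ satisfies (5).
\end{proof}

\subsection{The Peirce decomposition of the normal space}

\begin{prop}\label{peirce}
Assume that $\g\neq B(N)$ and that there is a nonzero adapted form of degree $k$. Then $k=2$. For every peak vector $e$ there is an orthogonal decomposition
$$N=N_2\oplus N_1\oplus N_0,\qquad N_2=\C e,\qquad N_2\oplus N_1=\g e,\qquad N_0\neq0,$$
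such that the operator $D_e$ equal to $j$ on $N_j$ lies in $\g$. The eigenspaces of $\ad D_e$ give $\g=\g_{-1}\oplus\g_0\oplus\g_1$, and an element of $\g_{-1}$ which vanishes on $N_1$ is zero.
\end{prop}

\begin{proof}
Take $\beta$ and $R$ from Lemma \ref{peak}. All operators $X_\chi$ are formed with $h=R$.

\smallskip
\textsl{Step 1.} Call a finite dimensional subspace $E\neq0$ \textsl{good} if $\mathfrak{gl}(E)\subset\g$, or if $\dim E\geq3$ and $\mathfrak{sl}(E)\subset\g$. We claim that there is none.

Suppose $E$ is good. Under the adjoint action of the subalgebra in question, the block $B(E,E^\perp)$ is the isotypic component of $B(N)$ of type $E^*$. Let $X\in\g$, and let $E'$ be the projection of $XE$ to $E^\perp$. Then $\g$ contains $B(E,E')$ and its adjoint, so $E+XE$ is good. By iteration, every finite subset of the $\g$-module generated by $E$ lies in a good subspace. This module is dense. If $\dim N=\infty$, it follows that $\g$ is weakly dense. If $\dim N<\infty$, then $\g\supset\mathfrak{sl}(N)+\C R$. Both contradict $\g\neq B(N)$.

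\smallskip
\textsl{Step 2.} We claim that $W=\{v:v\otimes\bar e\in\g\}$ is zero.

This space is closed and $R$-invariant. By Step 1 it does not contain $e$, so $W\perp e$. Again by Step 1, $\dim W\leq1$. Suppose that $W=\C v$ with $|v|=1$. Then $Rv=\lambda v$ with $\lambda\geq0$, and $H=e\otimes\bar e-v\otimes\bar v\in\g$. Put $N'=\{e,v\}^\perp$.

The $(-1)$-eigenspace $\mathfrak n$ of $\ad H$ in $\g$ consists of operators
$$X(n,m)=n\otimes\bar e+v\otimes\bar m,\qquad n,m\in N'.$$
If $X(n,m)\in\mathfrak n$, then $X(-m,n)=[v\otimes\bar e,X(n,m)^*]\in\mathfrak n$. Since $W\cap N'=0$, it follows that $n=0$ if and only if $m=0$.

Let $\chi$ be supported in $(-\infty,-\frac12)$. On $N'$ we have $\lambda-R\geq-\frac12$, so \eqref{calc} gives $X(n,m)_\chi=X(\chi(R-1)n,0)$. This must vanish for every such $\chi$. As $R\leq\frac12$ on $N'$, we get $Rn=\frac12n$. The $\mathfrak n$-component of $2\beta(n,\cdot)$ then maps $e$ to $n$, so it equals $X(n,m)$. Hence
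$$|m|^2=\la X(n,m)m,v\ra=2\la\beta(n,m),v\ra .$$
The same formula for $X(-m,n)$ gives $|n|^2=-2\la\beta(m,n),v\ra$. Since $\beta$ is symmetric, $\mathfrak n=0$. So $\C e\oplus\C v$ is invariant and equals $N$. Then $\g\supset\mathfrak{sl}(N)+\C R=B(N)$, a contradiction.

\smallskip
\textsl{Step 3.} Let $X\in\g$, and let $\chi$ be supported in $(-\infty,-1/k)$. Then $X_\chi$ vanishes on $e^\perp$, so $X_\chi=0$ by Step 2. By \eqref{calc}, $\g e$ lies in the spectral subspace of $R$ for $[1-1/k,1]$. Now $\g e\neq\C e$, since otherwise $N=\C e$ and $\g=B(N)$. Hence $k=2$, and
$$\im R=\beta(N,e)\subset\g e\subset\C e\oplus\ker(R-\tfrac12)\subset\im R .$$
So $D_e=2R$ has the required form. By Step 2 an element of $\g$ which vanishes on $e^\perp$ is zero. This gives $\g_{\pm2}=0$ and the last assertion. Since $\g_{-1}\neq0$, it also gives $N_0\neq0$.
\end{proof}

\subsection{Shape operators and the triple product}

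We keep the hypotheses of Proposition \ref{peirce}, and let $\cC$ be the $\Gamma$-orbit of one peak vector. We write $N_j(e)$ when $e\in\cC$ varies.

Let $\alpha\neq0$ be an adapted form of degree $2$. Its \textsl{shape operators} are defined by $A_\xi u=\alpha_u^*\xi$. They are antilinear, they are symmetric operators of the real Hilbert space underlying $T$, and they depend linearly on $\xi$. Let $S$ be the closed span of their images, so that $S^\perp$ is the nullity of $\alpha$. For $e\in\cC$ let $p_e$ be the projection onto $S_e=\overline{\im A_e}$.

Since $\la\alpha_u\alpha_v^*\xi,\zeta\ra=\la A_\xi v,A_\zeta u\ra$, we have
\begin{equation}\label{orth}
\im A_e\perp\im A_\zeta\qquad(e\in\cC,\ \zeta\in N_0(e)).
\end{equation}
The same holds for the shape operators of two forms $\alpha,\alpha'$ such that all $\alpha_u(\alpha'_v)^*$ lie in $\g$.

\begin{prop}\label{jordan}
\begin{enumerate}
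\item $N$ is a simple non exceptional Hilbert triple of rank at least $2$. Its set of minimal tripotents is $\cC$, and $D(e,e)=D_e$. In particular $\dd\subset\g$.
\item On $S$ we have $A_\xi=C^{1/2}\pi_\xi$, where $C$ is bounded, positive, injective and commutes with the $\pi_\xi$. The map $\pi$ is bounded and injective, $\pi_e^2=p_e$, and
$$\pi_{\{\xi\,\zeta\,\eta\}}=\pi_\xi\pi_\zeta\pi_\eta+\pi_\eta\pi_\zeta\pi_\xi .$$
\item $\rho(D_e)=p_e$ defines a $*$-representation of the Lie algebra $\dd$ on $S$, for which $\alpha$ is equivariant. For $\xi,\zeta$ of finite rank, $\rho(D(\xi,\zeta))=\pi_\xi\pi_\zeta$.
\item $S\ominus S_e$ is the closed span of the spaces $\im A_\zeta$, $\zeta\in N_0(e)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textsl{The operator $C$.} Fix $u$. The map $b(\xi,\eta)=\alpha(A_\xi u,A_\eta u)$ is symmetric, and $b(\xi,\cdot)\in\g$. Since $b(e,N_1)\subset\g e$, the $\g_{-1}$-component of $b(e,\cdot)$ vanishes on $N_1$, so it is zero. Thus $b(e,e)\in\C e$ (compare \cite{HM}). For $\zeta\perp e$ this says that the quadratic form of the symmetric operator $A_eA_\zeta A_e$ vanishes. Therefore
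\begin{equation}\label{min}
A_eA_\zeta A_e=\la e,\zeta\ra A_e^3\qquad(e\in\cC,\ \zeta\in N).
\end{equation}
Compute $A_eA_{e'}A_eA_{e'}$ in two ways, for $e,e'\in\cC$. We get $A_e^3A_{e'}=A_eA_{e'}^3$ when $\la e,e'\ra\neq0$, and hence always by Lemma \ref{peak}(2).

So the operators $A_e^2|_{S_e}$ define a single symmetric operator $C$ on the dense subspace $\sum S_e$ of $S$. For $v$ in this subspace, $|C^mv|\leq c_v\|\alpha\|^{2m}$. By Cauchy--Schwarz, $|Cv|^m\leq|C^mv|\,|v|^{m-1}$ when $m$ is a power of $2$. Hence $C$ is bounded. Each $S_e$ reduces $C$, and there $C=A_e^2$. It follows that $C$ is positive and injective, and that it commutes with each $A_e$, hence with each $A_\xi$.

On the spectral subspace of $C$ for $[\varepsilon,\infty)$, the operators $\pi_\xi=C^{-1/2}A_\xi$ are the shape operators of an adapted form, and $\pi_e^2$ is a projection. By Lemma \ref{peak}(4), $\|\pi_\xi\|\leq|\xi|$. So the $\pi_\xi$ extend to $S$ as the shape operators of an adapted form $\alpha^\circ$.

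By \eqref{min}, $\pi_\xi\pi_\zeta\pi_\xi=\la\xi,\zeta\ra\pi_\xi$ for $\xi\in\R_+\cC$. With Lemma \ref{peak}(2), this shows that $\pi$ is injective. Put $\zeta=e$ and $\xi=\exp(tX)e$, where $X\in\g_{-1}$, and differentiate at $t=0$. We obtain, for $\eta\in N_1$,
\begin{equation}\label{equiv}
p_e\pi_\eta+\pi_\eta p_e=\pi_{D_e\eta}.
\end{equation}
This identity is clear for $\eta=e$, and follows from \eqref{orth} for $\eta\in N_0$. So it holds for all $\eta$.

\smallskip
\textsl{The product.} The span $N^\circ$ of $\exp(\g_{-1})e$ is the $\g$-module generated by $e$, so it is dense. Let $\xi\in N^\circ$. Polarize the polynomial map $X\mapsto\exp(X)e$ on a finite dimensional subspace of $\g_{-1}$. This gives $\xi\otimes\bar\xi=\sum c_j\,e_j\otimes\bar e_j$, a finite sum with $c_j\in\R$ and $e_j\in\cC$. Put $D(\xi,\xi)=\sum c_jD_{e_j}$. By \eqref{equiv},
$$\pi_{D(\xi,\xi)\eta}=\pi_\xi^2\pi_\eta+\pi_\eta\pi_\xi^2 ,$$
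so $D(\xi,\xi)$ is well defined. Iterating this identity gives
$$|D(\xi,\xi)^m\alpha^\circ(u,v)|\leq(2|\xi|^2)^m|u|\,|v| .$$
The vectors $\alpha^\circ(u,v)$ span a dense subspace, and $D(\xi,\xi)$ is self-adjoint. Hence $\|D(\xi,\xi)\|\leq2|\xi|^2$. By polarization and continuity $N$ becomes a Hilbert triple satisfying (2).

We have $\{e\,\zeta\,e\}=2\la e,\zeta\ra e$ for $e\in\cC$. So each $e$ is a minimal tripotent, and by Lemma \ref{peak}(2) every nonzero closed ideal contains $\cC$. Thus $N$ is simple. Its rank is at least $2$ because $N_0\neq0$, and it is not exceptional because $\pi$ is faithful. By the transitivity noted in Section \ref{triples}, $\cC$ contains every minimal tripotent.

\smallskip
\textsl{The representation.} Suppose that $\sum c_jD_{e_j}=0$ with $c_j\in\R$. Let $N'$ be a finite dimensional subtriple containing the $e_j$. The real Lie algebra $\pi(N')+[\pi(N'),\pi(N')]$ is finite dimensional and stable under transposition, so it is reductive. The element
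$$i\sum c_jp_{e_j}=\tfrac12\sum c_j[\pi_{ie_j},\pi_{e_j}]$$
lies in its derived algebra, and is central by \eqref{equiv}. So it is zero, and $\rho$ is well defined. The rest of (3) follows from (2) and \eqref{equiv}.

\smallskip
\textsl{Proof of (4).} For $m\in N_1$ we have $D(m,e)\in\g_{-1}$ and $D(m,e)e=m$. So Proposition \ref{peirce} gives
\begin{equation}\label{nondeg}
m\in N_1,\quad\{N_1\,e\,m\}=0\quad\Longrightarrow\quad m=0 .
\end{equation}
Taking adjoints, the vectors $\{e\,n\,\zeta\}$ with $n\in N_1$, $\zeta\in N_0$ span a dense subspace of $N_1$. If $u\in S$ is killed by $\pi_e$ and by $\pi(N_0)$, then by (2) it is killed by $\pi(N_1)$, so $u=0$. Together with \eqref{orth} this proves (4).
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{A}}

The converse is contained in Proposition \ref{model}. By Lemma \ref{split}, the direct statement follows from the next proposition. We use the notation of Section \ref{graphs}.

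\begin{prop}\label{main}
Let $M\subset V$ be full, with $\g$ irreducible and $\g\neq B(N)$. Then $M$ is congruent to an open subset of $V_0\times\cS$, where $V_0$ is a Hilbert space and $\cS$ is a characteristic variety.
\end{prop}

By Lemma \ref{logK}, the lowest nonzero term of $f$ defines an adapted form. By Proposition \ref{peirce} it has degree $2$. Thus $\alpha=f''(0)$ is nonzero and adapted, and Proposition \ref{jordan} applies. Write $T=T_0\oplus S$, $\gamma=f'''(0)$ and $\gamma_{xy}=\gamma(x,y,\cdot)$. The terms of bidegrees $(2,1)$ and $(2,2)$ of $\log K$ give
\begin{equation}\label{22}
\gamma_{xx}\alpha_y^*\in\g,\qquad\gamma_{xx}\gamma_{yy}^*-2(\alpha_x\alpha_y^*)^2\in\g .
\end{equation}

\begin{lemma}\label{cubic}
$\gamma(T_0,T_0,T)=0$ and $\gamma(S,S,S)=0$. For $t\in T_0$, the form $\gamma(t,\cdot,\cdot)$ is $\dd$-equivariant on $S$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set consisting of $\alpha$ and the nonzero forms $\gamma(t,\cdot,\cdot)$, $t\in T_0$. The operator $\alpha_y$ does not change when $y$ is replaced by $y+t$. So polarizing \eqref{22} gives
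\begin{equation}\label{mutual}
\omega_x(\omega'_y)^*\in\g,\qquad\gamma_{ux}\,\omega_y^*\in\g\qquad(\omega,\omega'\in\mathcal F).
\end{equation}
Each $\omega\in\mathcal F$ has its own spaces $S^\omega$ and $S_e^\omega$. Let $S'$ and $S'_e$ be their closed spans over $\mathcal F$. By \eqref{orth} and Proposition \ref{jordan}(4), $S^\omega\ominus S^\omega_e$ is orthogonal to $S'_e$. So the projection onto $S'_e$ restricts on $S^\omega$ to the projection onto $S^\omega_e$. Hence the representations of $\dd$ on the $S^\omega$ are restrictions of one representation on $S'$.

Let $\mathcal W$ be the space of forms $\psi:S'\times S'\to N$ such that
$$\psi(S'_e,S')\perp N_0(e),\qquad\psi(S'\ominus S'_e,S')\perp e\qquad\text{for all }e\in\cC .$$
By \eqref{mutual}, \eqref{orth} and Proposition \ref{jordan}(4), it contains the restriction of $\gamma(u,\cdot,\cdot)$ for every $u\in T$. It is closed and invariant under the exponentials of the skew-adjoint elements of $\dd$, so it is a $\dd$-module. We claim that it is trivial.

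By the defining conditions, $D_e$ has only the eigenvalues $0,\pm1$ on $\mathcal W$. A form $\psi$ of eigenvalue $-1$ has just one component, $S'_e\times S'_e\to N_1$. For $n\in N_1$ of finite rank, $D(n,e)$ lowers eigenvalues, so it kills $\psi$. It maps $S'$ into $S'\ominus S'_e$, so it kills the values of $\psi$. By \eqref{nondeg}, $\psi=0$. In the same way, a form of eigenvalue $1$ has values $m\in N_1$ killed by the $D(e,n)$. Since $\la D(e,n)m,e\ra=\la m,n\ra$, it vanishes. This proves the claim.

Thus $X\gamma(u,v,w)=\gamma(u,Xv,w)+\gamma(u,v,Xw)$ for $X\in\dd$, $u\in T$ and $v,w\in S'$. If also $u\in S'$, symmetry gives $\gamma(Xu,v,w)=\frac12X\gamma(u,v,w)$. Applied to a commutator, this yields $\frac14[X,Y]\gamma=\frac12[X,Y]\gamma$ on $S'$. No nonzero vector of $N$ is killed by $[\dd,\dd]$, so $\gamma(S',S',S')=0$.

Finally, $\gamma(T_0,T\ominus S',T)=0$ by the definition of $S'$. Hence $\gamma(t,\cdot,\cdot)=0$ for $t\in S'\ominus S$. As $T_0=(S'\ominus S)\oplus(T\ominus S')$, we get $\gamma(T_0,T_0,T)=0$.
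\end{proof}

\begin{lemma}\label{spin}
If $N$ is a spin factor, then $\dim N\in\{3,4,6,10\}$. If $\dim N=10$, then $S$ is a half-spin module. If $\dim N=6$, then $S$ is a multiple of one half-spin module.
\end{lemma}

\begin{proof}
Here $\cC$ consists of the unit vectors with $\la e,\bar e\ra=0$. Fix $e$ and put $e'=-\bar e$. Then $N_0(e)=\C e'$ and $S=S_e\oplus S_{e'}$. Let $E$ be the space of real vectors of $N_1$.

The operator $\sigma=\pi_{e+e'}$ is a conjugation of $S$ preserving both summands. For $m\in E$ we have $\{e\,m\,e'\}=m$ and $D(m,m)=\frac12|m|^2(D_e+D_{e'})$. Hence the operators $G_m=\sqrt2\,\pi_m$ commute with $\sigma$ and satisfy $G_m^2=|m|^2$. By \eqref{equiv} they exchange the real fixed spaces $S_e^\sigma$ and $S_{e'}^\sigma$.

Put $\mu=\alpha^\circ_x(\alpha^\circ_y)^*$ and $\Psi(x,y)=\la\mu^2e,e'\ra$. By \eqref{22},
$$2\Psi(C^{1/2}x,C^{1/2}y)=\la\gamma_{yy}^*e,\gamma_{xx}^*e'\ra\qquad(x,y\in S).$$
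For orthonormal $m,m'\in E$, the operator $X=D(m,m')$ is skew-adjoint and kills $e'$. Let $g=\exp(s\rho(X))$, $s\in\R$. By Lemma \ref{cubic}, the right hand side does not change when $x$ is replaced by $gx$. Since $C^{1/2}$ commutes with $g$ and has dense range, $\Psi(gx,y)=\Psi(x,y)$. For a suitable $s$ we have $g=G_mG_{m'}$.

Now let $x\in S_{e'}^\sigma$ be a unit vector and $y\in S_e^\sigma$. Then $\mu\in\g_{-1}$, and $n=\mu e=\alpha^\circ(x,y)$ satisfies $\la n,m\ra=\la y,\pi_mx\ra\in\R$ for $m\in E$. So $n\in E$. The vector $\exp(\mu)e=e+n+\frac12\Psi(x,y)e'$ is isotropic by Lemma \ref{peak}(1). Hence $\Psi(x,y)=|n|^2$, which is half the squared length of the projection of $y$ onto $G_Ex$. The invariance of $\Psi$ therefore gives
$$G_EG_EG_E\,x\subset G_E\,x .$$

Fix a unit vector $m_0\in E$, and define a product on $E$ by $G_{m\cdot m'}x=G_mG_{m_0}G_{m'}x$. It is bilinear, it has $m_0$ as a unit, and $|m\cdot m'|=|m|\,|m'|$. By Hurwitz's theorem, which needs no assumption on the dimension \cite{Kp}, $\dim E\in\{1,2,4,8\}$.

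Moreover, each nonzero cyclic submodule of $S_{e'}^\sigma$ for the even Clifford algebra of $E$ has the form $G_{m_0}G_Ex$, so its dimension is $\dim E$. If $\dim E=8$ that algebra is $M_8(\R)\oplus M_8(\R)$, and the module must be irreducible. If $\dim E=4$ it is $\mathbb H\oplus\mathbb H$, and only one summand can act.

Since $\rho(D_e-D_{e'})$ has only the eigenvalues $\pm1$, $S$ is in these two cases a sum of half-spin modules of $\mathfrak{so}(N)$. The two kinds contribute to $S_{e'}$ the two half-spin modules of $\mathfrak{so}(E)$. The lemma follows.
\end{proof}

\begin{lemma}\label{quadratic}
There is a point of a characteristic variety at which the normal space, the algebra $\dd$, and the second fundamental form restricted to the orthogonal complement of its nullity are unitarily equivalent to $N$, $\dd$ and $\alpha|_S$.
\end{lemma}

\begin{proof}
Suppose first that $N$ is the spin factor $\C^{10}$. An equivariant symmetric bilinear map from a half-spin module to $\C^{10}$ is unique up to a factor. The two half-spin modules are exchanged by a reflection of $\C^{10}$. So Lemma \ref{spin} and \eqref{FE}, with a suitable $\lambda$, give the result. In the remaining cases $N$ has type I, II or III.

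We use the following observation. Suppose that a $*$-representation of the Lie algebra of finite rank operators on $P$ sends mutually orthogonal rank one projections to mutually orthogonal projections. Then it preserves squares of self-adjoint operators, so it is multiplicative. If it is nondegenerate, its space is therefore $P\otimes U$ for a Hilbert space $U$.

If $N=S^2P$, the $D_e$ correspond to the rank one projections of $P$. By \eqref{orth} the observation applies, and $S=P\otimes U$.

Let $N=\Lambda^2P$ with $\dim P\geq5$. The $D_e$ correspond to the rank two projections. Let $(s_1,\dots,s_5)$ be in the joint spectrum of the images under $\rho$ of five mutually orthogonal rank one projections. For distinct indices,
$$s_i+s_j\in\{0,1\},\qquad(s_i+s_j)(s_k+s_l)=0 .$$
By the first condition, either all $s_i$ are $0$ or $1$ and at most one is $1$, or all are $\pm\frac12$ and at most one is $-\frac12$. The second condition excludes the latter. So again $S=P\otimes U$. If $\dim P=4$ the same holds by Lemma \ref{spin}, after replacing $P$ by $\bar P$ if necessary.

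In these two types, equivariance gives
$$\alpha(p\otimes u,p'\otimes u')=\ell(u,u')\,(p\otimes p'\pm p'\otimes p),$$
where $\ell$ is a bounded bilinear form on $U$, symmetric or skew according to the sign.

Let $N=P\otimes\bar Q$. Take orthonormal pairs $p_1,p_2\in P$ and $q_1,q_2\in Q$, and let $r_{ij}=p_e$ for $e=p_i\otimes\bar q_j$. These projections commute, and
$$r_{11}+r_{22}=r_{12}+r_{21},\qquad r_{11}r_{22}=r_{12}r_{21}=0 .$$
Hence $(r_{11}-r_{21})(r_{11}-r_{12})=0$. So the traceless finite rank operators of $P$ and those of $Q$ act on mutually orthogonal summands of $S$. Applying the observation to each summand, we get $S=(P\otimes U)\oplus(U'\otimes\bar Q)$. By equivariance $\alpha$ vanishes on each summand, and $\alpha(p\otimes u,u'\otimes\bar q)=\ell(u,u')\,p\otimes\bar q$ for a bounded bilinear form $\ell$.

In all three types $\ell$ is nondegenerate, because $\alpha$ has no nullity in $S$. So it is given by a bounded injective operator with dense range. Taking a suitable multiple of that operator as $L$ in \eqref{F}, we get $F''(0)|_S=\alpha|_S$.
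\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $\cS$ be the variety of Lemma \ref{quadratic}, written as the graph of $F:T_0'\oplus S\to N$. By Proposition \ref{model}(1), the logarithm of its kernel takes values in $\g$. So \eqref{22} and Lemma \ref{cubic} also hold for $\gamma'=F'''(0)$.

\smallskip
\textsl{The cubic terms agree.} By \eqref{22}, the operators
$$\gamma_{xx}\gamma_{yy}^*-\gamma'_{xx}(\gamma'_{yy})^*\qquad(x,y\in S)$$
lie in $\g$. By Lemma \ref{cubic} their span $\mathcal I$ satisfies $\dd\,\mathcal I\subset\mathcal I$. For $e\in\cC$, the space $\mathcal Ie$ is $\dd$-invariant and orthogonal to $N_0(e)$, so it is zero. Hence $\mathcal I=0$.

Therefore $(\gamma'_{yy})^*\xi\mapsto\gamma_{yy}^*\xi$ preserves inner products. By Proposition \ref{model}(3) and (4), the vectors on the left span a dense subspace of $T_0'$. We obtain an isometric embedding $T_0'\to T_0$. Identify $T_0'$ with its image, put $V_0=T_0\ominus T_0'$, and extend $F$ to $T$ as a constant along $V_0$. Then $f_2=F_2$, and $f_3=F_3$ by Lemma \ref{cubic}.

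\smallskip
\textsl{All terms agree.} Otherwise let $\varphi=f_k-F_k$ be the lowest nonzero term of $f-F$, so that $k\geq4$. Subtract the logarithms of the two kernels. In a bidegree $(i,j)$ with $i,j\leq k-1$, the nonlinear terms of the logarithm involve only $f_2,\dots,f_{k-1}$, so they cancel.

The bidegrees $(k-1,1)$ and $(k-1,2)$ give $d\varphi_x(dF_j)_y^*\in\g$ for $j=2,3$. By Proposition \ref{model}(3), $d\varphi_x\,dF_y^*\in\g$, and so $d\varphi_x(dF_k)_y^*\in\g$. The bidegree $(k-1,k-1)$ gives
$$d\varphi_x\,d\varphi_y^*+d\varphi_x(dF_k)_y^*+(dF_k)_x\,d\varphi_y^*\in\g .$$
Hence $d\varphi_x\,d\varphi_y^*\in\g$. So $\varphi$ defines a nonzero adapted form of degree $k>2$, contrary to Proposition \ref{peirce}.

\smallskip
\textsl{Continuation.} The set of points at which the germ of $M$ is a germ of $V_0\times\cS$ is open and contains $p$. Let points $y_m$ of this set converge to $y\in M$. The second fundamental forms at the $y_m$ are bounded. By Proposition \ref{model}(2) and the inverse function theorem, both submanifolds are graphs over a ball of $T_{y_m}M$ whose radius does not depend on $m$. The two graphs coincide by analyticity, and they contain $y$ for large $m$. So the set is closed, and equals $M$.
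\end{proof}

\begin{proof}[Proof of Corollaries \ref{table} and \ref{dense}]
The first follows from Lemma \ref{split} and Propositions \ref{model} and \ref{main}.

For the second, note from \eqref{F} that a characteristic variety of finite dimension has finite codimension. To treat completeness, choose $w\in\cV$ of finite rank, with $w=w_{11}$, such that $Lw$ has the eigenvalue $-1$. The line $s\mapsto sw$ is a geodesic of $\cS(Z)$ up to the first $s>0$ for which $1+sLw$ is singular. There $\|(Z_1+sw)^{-1}\|$ tends to infinity, and so does the norm of the second fundamental form. In $\cE$ the same happens along a ray towards the origin. So no open subset of a characteristic variety is complete.
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
The normal bundle of the cone over $M$ is the pull-back of $\nu M$ twisted by the tautological line bundle. So the normal transports of $M$ and of the cone differ by unit scalars. With Proposition \ref{model}, this shows that the listed submanifolds have irreducible and non transitive $\Phi$.

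Conversely, let $\Phi$ be irreducible and non transitive. The codimension is at least $2$, since a projective hypersurface has nonzero normal curvature. The group of the cone is irreducible. It is not $U(N)$, for otherwise $\Phi$ would contain the commutator subgroup of $U(N)$, which is transitive. By Lemma \ref{split} and Proposition \ref{main}, the cone is congruent to an open subset of $V_0\times\cS$.

Let $w$ be the component of its vertex orthogonal to $V_0$. Then $x-w$ is tangent to $\cS$ at $x$. In the chart \eqref{F}, the terms of degrees $0$ and $1$ of this condition give $w=w_{11}$. The term of degree $2$ gives $L=-LwL$. Hence $Z=-w$ is Hilbert--Schmidt. Having closed range, it has finite rank, and $\cS(Z)-w$ consists of operators of that rank. For $\cE$, the same computation in \eqref{FE} shows that $w$ is the origin of $\C^{27}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
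Let $N'\neq0$ be a closed subspace of $N$ invariant under all $K(x,y)$. As $M$ is full, the $N'$-component of $f$ is nonzero. Let $\phi$ be the form given by its lowest term. The operators $\phi_u\phi_u^*$ lie in the closed span of the $K(x,y)|_{N'}$. By Lemma \ref{berger}, one of them has a simple isolated eigenvalue, with eigenvector $e$. Every closed invariant subspace of $N'$ then contains $e$ or is orthogonal to it. So the one generated by $e$ is irreducible.

By Zorn's lemma, $N$ is an orthogonal sum of irreducible subspaces $N_i$. Lemma \ref{split} gives the product, with $V_i=T_i\oplus N_i$ and $V_0=T\ominus\bigoplus T_i$. Each $M_i$ is full, has irreducible normal holonomy, and has no constant tangent vector. So it is irreducible.

The holonomy group of the graph over a ball contains that of each $M_i$ and is contained in their product. So its strong closure is the product of the closures. Finally, if the position vector is tangent to $M$, then its components are tangent to the $M_i$.
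\end{proof}

\subsection{Proof of Theorem \ref{D}}

\begin{proof}
The normal connection is the Chern connection of $\C^n/TM$, and the second fundamental form $\alpha$ is holomorphic. Let $\g_x$ be the complex Lie algebra generated by the operators $\alpha_u\alpha_v^*$ at $x$. By the Ricci equation it is the complexification of the algebra in the statement. So it is self-adjoint and proper.

Suppose that $\g_x$ is reducible for every $x$. Let $\mathcal Z_x$ be the set of $X\in\operatorname{End}(\nu_xM)$ such that $X\alpha(\cdot,\cdot)=\alpha(Y\cdot,\cdot)$ for some $Y$. This is an algebra. It is commutative, because $XX'\alpha(u,v)=\alpha(Yu,Y'v)=X'X\alpha(u,v)$ and the values of $\alpha$ span. It contains the orthogonal projection onto any $\g_x$-invariant subspace $N'$: take for $Y$ the projection onto the span of the spaces $\im A_\xi$, $\xi\in N'$.

On some open set the $\mathcal Z_x$ form a holomorphic bundle. Near a point where the number of idempotents is maximal, they are given by finitely many holomorphic sections. By Baire's theorem one of these, different from $0$ and $I$, is self-adjoint on an open set. There it is parallel. By Lemma \ref{split} this contradicts the irreducibility of $M$.

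So $\g_x$ is irreducible on a nonempty open set, and Proposition \ref{jordan} applies at each point of it. Let $\mathfrak a_x$ be the set of $X$ such that $X\alpha(u,v)=\alpha(Yu,v)+\alpha(u,Yv)$ for some $Y$ and all $u,v$. It contains $\dd$. Conversely, if $X\in\mathfrak a_x$, the flow of $X^*$ preserves the rank of $A_\xi$. This rank is $\dim S_e$ times the Jordan rank of $\xi$, so the flow preserves $\R_+\cC$. In finite dimension the Lie algebra of linear maps tangent to this cone is $\dd$. Hence $\mathfrak a_x=\dd$, and also $\g_x=\dd$ by Lemma \ref{peak}(1).

On a smaller open set the $\mathfrak a_x$ form a holomorphic subbundle of $\operatorname{End}(\nu M)$. It is self-adjoint, hence parallel, and it contains the curvature. By the Ambrose--Singer theorem and analyticity, the restricted normal holonomy group of $M$ preserves $\cC$. So $\Phi\neq U(\nu_pM)$, and Theorem \ref{A} applies.
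\end{proof}

\end{document}
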